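**Morse index inequalities for the Dirichlet, Neumann and curl operators on Lipschitz domains**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb R^d$, $d\ge3$, be a bounded Lipschitz domain of arbitrary topology. Let $N_D$, $N_N$ and $N_C$ count the eigenvalues of the Dirichlet Laplacian, the Neumann Laplacian and the squared curl operator. We prove that
$$dN_D-N_N+1\le N_C\le dN_N-N_D-d$$
at every energy. The first inequality is an equality for the three-dimensional ball at its first Dirichlet eigenvalue. Together the two give a proof of Friedlander's inequality without plane waves. They also reduce each case of the conjecture $\mu_{k+d}\le\lambda_k$ to a bounded window of values of $N_C(\lambda_k)$. The conjecture itself is not proved.

## 1. Introduction

Sturm theory compares the Morse indices of one differential expression under different boundary conditions. For partial differential operators the difference of two such indices is a Maslov index, or the Morse index of an operator on the boundary. Deng and Jones [DJ] developed this point of view for scalar equations, and Cox, Jones, Latushkin and Sukhtayev [CJLS] developed it for systems on Lipschitz domains. Such formulas identify the difference but do not estimate it.

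The basic test case is the Laplacian. Let
$$0<\lambda_1\le\lambda_2\le\cdots,\qquad 0=\mu_1<\mu_2\le\cdots$$
be its Dirichlet and Neumann eigenvalues.

- Payne [P] for $d=2$, and Levine and Weinberger [LW] for all $d$, proved $\mu_{k+d}\le\lambda_k$ on convex domains. This is conjectured to hold without convexity.
- Friedlander [Fr] proved $\mu_{k+1}\le\lambda_k$ on $C^1$ domains by testing the Dirichlet-to-Neumann map on plane waves. Filonov [Fi] also used plane waves, and obtained strict inequality on rougher domains.
- Rohleder [R1] proved $\mu_{k+2}\le\lambda_k$ on simply connected planar domains. He used an operator on vector fields whose spectrum consists of the Dirichlet and the positive Neumann eigenvalues.

Related comparisons with Maxwell and Hodge spectra appear in [R2] and [FGM].

For $d\ge3$ a third spectrum enters Rohleder's argument, that of the divergence-free fields. We choose their boundary condition so that this spectrum is controlled by the two scalar spectra from both sides. No curvature term or Betti number appears.

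**Hypothesis 1.1.** The set $\Omega\subset\mathbb R^d$, $d\ge3$, is nonempty, open, bounded and connected, and has Lipschitz boundary.

Let $P$ be the orthogonal projection of $L^2(\Omega;\mathbb R^d)$ onto
$$\mathcal J=\big(\nabla H^1(\Omega)\big)^\perp ,$$
the space of divergence-free fields tangent to $\partial\Omega$. We write $\operatorname{curl}A=(\partial_iA_j-\partial_jA_i)_{i<j}$.

**Definition 1.2.** Let $\mathcal D$ be the closure of $PC_c^\infty(\Omega;\mathbb R^d)$ in the norm $(\|B\|^2+\|\operatorname{curl}B\|^2)^{1/2}$. The *squared curl operator* $L_C$ is the selfadjoint operator in $\mathcal J$ with form $\|\operatorname{curl}B\|^2$ and form domain $\mathcal D$. ◊

We will see that $L_C$ has discrete spectrum $0<\beta_1\le\beta_2\le\cdots$. On a smooth simply connected domain in $\mathbb R^3$, it is the square of the selfadjoint curl operator of Yoshida and Giga [YG]. The eigenfields of that operator are the Beltrami fields tangent to the boundary; see Remark 3.3.

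For $\lambda>0$ put
$$N_D=\#\{j:\lambda_j\le\lambda\},\qquad N_N=\#\{j:\mu_j\le\lambda\},\qquad N_C=\#\{j:\beta_j\le\lambda\}.$$
Each number is the Morse index plus the nullity of the corresponding operator shifted by $\lambda$. Our main result is the following.

**Theorem 1.3.** *Assume Hypothesis 1.1. Then for every $\lambda>0$,*
$$N_N+N_C\ \ge\ dN_D+1, \tag{1.1}$$
$$N_D+N_C\ \le\ d\,(N_N-1). \tag{1.2}$$
*Equivalently, with $m=N_N-N_D$,*
$$-(m-1)\ \le\ N_C-(d-1)N_D\ \le\ d\,(m-1). \tag{1.3}$$
*Both inequalities are equalities for small $\lambda$. For a ball in $\mathbb R^3$, (1.1) is also an equality at $\lambda=\lambda_1$.*

Away from the two scalar spectra, $m$ is the Morse index of the Dirichlet-to-Neumann map [Fr]. So by (1.3), this one scalar boundary index bounds the deviation of the curl count from $d-1$ times the Dirichlet count.

**Corollary 1.4.** *Assume Hypothesis 1.1, and let $j,k\ge1$.*

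1. *$\beta_j\ge\mu_{\lceil j/d\rceil+1}$. In particular $\beta_1\ge\mu_2$.*
2. *At least one of the following holds:*
$$\mu_{k+d}\le\lambda_k,$$
$$(d-1)k-(d-2)\ \le\ N_C(\lambda_k)\ \le\ (d-1)k+d(d-2).$$
*For $d=3$ this says that $\mu_{k+3}\le\lambda_k$ unless $\beta_{2k-1}\le\lambda_k<\beta_{2k+4}$.*
3. *If $\Omega_0\subset\Omega\subset\Omega_1$ all satisfy Hypothesis 1.1, then*
$$N_N(\Omega)\ \ge\ dN_D(\Omega_0)-N_C(\Omega_1)+1 .$$

The two ends of (1.3) give $(d+1)(m-1)\ge0$. This recovers Friedlander's inequality on Lipschitz domains.

These results fall short of the conjecture $\mu_{k+d}\le\lambda_k$, because the second alternative in Corollary 1.4(2) is not excluded here.

The proofs are elementary. The argument for (1.1) is Rohleder's form comparison [R1], applied with the boundary condition of Definition 1.2. The argument for (1.2) uses the Biot–Savart operator, whose relation to curl eigenvalues is standard [CDG]. The point is that the same operator $L_C$ fits both arguments. Passing to fields on all of $\mathbb R^d$ replaces the curvature term in the Gaffney identity by an exterior Dirichlet integral, which always has the required sign.

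**Notations.** All spaces are real. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega)$, for functions with any number of components. A subscript indicates another domain of integration. We let $\dot H^1$ be the completion of $C_c^\infty(\mathbb R^d;\mathbb R^d)$ in the norm $\|\nabla\psi\|_{\mathbb R^d}$. Since $d\ge3$, it embeds in $L^{2d/(d-2)}$. Restriction to $\Omega$ is therefore bounded from $\dot H^1$ into $H^1(\Omega;\mathbb R^d)$, and compact into $L^2(\Omega;\mathbb R^d)$.

## 2. Preliminaries on vector fields

Let $H^1_\Delta(\Omega)$ be the space of harmonic functions in $H^1(\Omega)$. By the Poincaré inequality, $\nabla H^1(\Omega)$ is closed. Since $H^1(\Omega)=H^1_0(\Omega)\dotplus H^1_\Delta(\Omega)$, we have the orthogonal decomposition
$$L^2(\Omega;\mathbb R^d)=\mathcal J\oplus\nabla H^1_0(\Omega)\oplus\nabla H^1_\Delta(\Omega). \tag{2.1}$$
Constant fields belong to the last summand. So does every divergence-free field in $\nabla H^1(\Omega)$.

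Integration by parts and density give
$$\|\nabla\psi\|_{\mathbb R^d}^2=\|\operatorname{div}\psi\|_{\mathbb R^d}^2+\|\operatorname{curl}\psi\|_{\mathbb R^d}^2,\qquad\psi\in\dot H^1. \tag{2.2}$$
This applies in particular to the zero extension of a field in $H^1_0(\Omega;\mathbb R^d)$.

Let $\phi_j$ be orthonormal Neumann eigenfunctions. The fields
$$e_j=\mu_j^{-1/2}\nabla\phi_j,\qquad j\ge2,$$
form an orthonormal basis of $\nabla H^1(\Omega)$.

**Lemma 2.1.** *If $A\in H^1_0(\Omega;\mathbb R^d)$, then $PA\in\mathcal D$, and for all $\lambda$,*
$$\|\nabla A\|^2-\lambda\|A\|^2=\sum_{j\ge2}(\mu_j-\lambda)\langle A,e_j\rangle^2+\|\operatorname{curl}PA\|^2-\lambda\|PA\|^2. \tag{2.3}$$

*Proof.* The field $A-PA$ is a gradient, so $\operatorname{curl}PA=\operatorname{curl}A$. Approximating $A$ in $H^1$ by test fields shows that $PA\in\mathcal D$.

Since $A$ has zero trace,
$$\langle\operatorname{div}A,\phi_1\rangle=0,\qquad \langle\operatorname{div}A,\phi_j\rangle=-\mu_j^{1/2}\langle A,e_j\rangle\quad(j\ge2).$$
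Parseval's identity gives
$$\|\operatorname{div}A\|^2=\sum_{j\ge2}\mu_j\langle A,e_j\rangle^2,\qquad \|A\|^2=\sum_{j\ge2}\langle A,e_j\rangle^2+\|PA\|^2 .$$
Now use (2.2). ∎

## 3. Two lifts to the whole space

On a nonconvex Lipschitz domain, neither a field in $\mathcal D$ nor the gradient of a Dirichlet eigenfunction need lie in $H^1$. In this section we repair both by adding a harmonic gradient, with exact control of the energy.

### 3.1. Divergence-free fields

**Lemma 3.1.** *There is a linear map $S:\mathcal D\to\dot H^1$ such that*
$$\operatorname{div}SB=0,\qquad \operatorname{curl}SB=1_\Omega\operatorname{curl}B\quad\text{in }\mathbb R^d,$$
*and*
$$SB|_\Omega-B\in\nabla H^1_\Delta(\Omega).$$

*Proof.* First let $B=PA$ with $A\in C_c^\infty(\Omega;\mathbb R^d)$. Let $p$ be the decaying solution of $\Delta p=\operatorname{div}A$ in $\mathbb R^d$. Put
$$SB=A-\nabla p\in\dot H^1 .$$
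This field is divergence free, and its curl is $\operatorname{curl}A=1_\Omega\operatorname{curl}B$. By (2.2),
$$\|\nabla SB\|_{\mathbb R^d}=\|\operatorname{curl}B\| . \tag{3.1}$$
In particular $SB$ depends only on $B$, and not on the choice of $A$.

On $\Omega$, the field $SB-B=(A-PA)-\nabla p$ lies in $\nabla H^1(\Omega)$ and is divergence free. Hence it lies in $\nabla H^1_\Delta(\Omega)$.

By (3.1), $S$ extends continuously to $\mathcal D$. All three properties pass to the limit. ∎

**Corollary 3.2.** *The operator $L_C$ is strictly positive and has compact resolvent. Moreover, $\Omega\subset\Omega_1$ implies $\beta_j(\Omega_1)\le\beta_j(\Omega)$ for all $j$.*

*Proof.* The form is closed and densely defined by construction. Lemma 3.1 gives $B=P(SB|_\Omega)$. Together with (3.1), this shows that $\|B\|\le c\|\operatorname{curl}B\|$ and that $\mathcal D$ embeds compactly in $\mathcal J$.

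For a test field $A$ we have
$$\|PA\|=\inf_{p\in H^1(\Omega)}\|A-\nabla p\| .$$
This quantity does not decrease when $\Omega$ is enlarged, while $\|\operatorname{curl}A\|$ is unchanged. The fields $PA$ form a form core, so the min–max principle gives the last assertion. ∎

**Remark 3.3.** Let $\Omega\subset\mathbb R^3$ be smooth and simply connected. Then the curl-free fields in $L^2$ are exactly those in $\nabla H^1(\Omega)$. Hence $\operatorname{curl}C_c^\infty$ is dense in $\mathcal J$, and curl is injective on $\mathcal J$.

By Corollary 3.2, $\operatorname{curl}\mathcal D$ is closed, so it equals $\mathcal J$. Injectivity now gives
$$\mathcal D=\{B\in\mathcal J:\operatorname{curl}B\in\mathcal J\}.$$
This is the domain on which curl is selfadjoint in $\mathcal J$ by [YG]. Thus $L_C$ is the square of that operator. ◊

### 3.2. Gradients

Let $\mathcal U$ be the span of the Dirichlet eigenfunctions with eigenvalues at most $\lambda$.

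**Lemma 3.4.** *There is a linear map $T:\mathcal U\to\dot H^1$ such that*
$$\operatorname{curl}Tu=0,\qquad\operatorname{div}Tu=1_\Omega\Delta u\quad\text{in }\mathbb R^d,$$
*and*
$$Tu|_\Omega-\nabla u\in\nabla H^1_\Delta(\Omega).$$

*Proof.* The function $1_\Omega\Delta u$ is square integrable and compactly supported. Let $w$ be its Newtonian potential, normalized so that $\Delta w=1_\Omega\Delta u$. Put $Tu=\nabla w\in\dot H^1$. The first two properties are immediate. The third holds because $w-u$ belongs to $H^1(\Omega)$ and is harmonic there. ∎

## 4. The proofs of the main results

Fix $\lambda>0$. Let $\mathcal B\subset\mathcal D$ be the span of the eigenfields of $L_C$ with eigenvalues at most $\lambda$. Then $\dim\mathcal U=N_D$ and $\dim\mathcal B=N_C$. On $H^1(\Omega;\mathbb R^d)$ consider the form
$$\mathfrak q(\psi)=\|\nabla\psi\|^2-\lambda\|\psi\|^2 .$$

### 4.1. The lower bound

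*Proof of (1.1).* The form $\mathfrak q$ is nonpositive on the space $\mathcal U^d\subset H^1_0(\Omega;\mathbb R^d)$, which has dimension $dN_D$.

Suppose $dN_D>(N_N-1)+N_C$. Then some nonzero $A\in\mathcal U^d$ is orthogonal to $\mathcal B$ and to $e_2,\dots,e_{N_N}$.

For this $A$, the sum in (2.3) is nonnegative, and it vanishes only if $A=PA$. Since $PA\perp\mathcal B$, the remaining part of (2.3) is also nonnegative, and it vanishes only if $PA=0$. Hence $\mathfrak q(A)>0$, a contradiction. ∎

### 4.2. The upper bound

*Proof of (1.2).* For $(B,u,c)\in\mathcal B\times\mathcal U\times\mathbb R^d$ define
$$\psi=(SB+Tu)|_\Omega+c\ \in H^1(\Omega;\mathbb R^d).$$
By Lemmas 3.1 and 3.4,
$$\psi=B+\nabla u+\nabla h\qquad\text{for some }h\in H^1_\Delta(\Omega).$$
The three terms are mutually orthogonal by (2.1).

If $\psi=0$, it follows that $B=0$ and $u=0$, and then that $c=0$. So the fields $\psi$ form a space of dimension $N_C+N_D+d$.

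We now enlarge the domain of integration, apply (2.2), and use the definitions of $\mathcal B$ and $\mathcal U$:
$$
\begin{aligned}
\|\nabla\psi\|^2&\le\|\nabla(SB+Tu)\|_{\mathbb R^d}^2\\
&=\|\operatorname{curl}B\|^2+\|\Delta u\|^2\\
&\le\lambda\big(\|B\|^2+\|\nabla u\|^2\big)\\
&\le\lambda\|\psi\|^2 .
\end{aligned}
$$
Thus $\mathfrak q$ is nonpositive on this space.

The form $\mathfrak q$ is the direct sum of $d$ copies of the shifted Neumann form. By the min–max principle, a subspace on which it is nonpositive has dimension at most $dN_N$. Hence $N_C+N_D+d\le dN_N$. ∎

### 4.3. Equality and consequences

*End of the proof of Theorem 1.3.* Substituting $N_N=N_D+m$ in (1.1) and (1.2) gives (1.3).

For $0<\lambda<\min(\lambda_1,\mu_2,\beta_1)$ we have $(N_D,N_N,N_C)=(0,1,0)$, so both inequalities are equalities.

Now let $\Omega$ be the unit ball in $\mathbb R^3$.

- The first Dirichlet eigenvalue is $\lambda_1=\pi^2$.
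- The Neumann spectrum begins with $0$, then $(2.08\ldots)^2$ with multiplicity three, then $(3.34\ldots)^2$.
- The least modulus of a curl eigenvalue is $4.49\ldots$, the first positive root of $\tan x=x$ [CDGT].

By Remark 3.3 we get $(N_D,N_N,N_C)=(1,4,0)$ at $\lambda=\pi^2$. Both sides of (1.1) then equal $4$. ∎

*Proof of Corollary 1.4.*

(1) At $\lambda=\beta_j$, inequality (1.2) gives $d(N_N-1)\ge j$.

(2) Take $\lambda=\lambda_k$, so that $N_D\ge k$. If $\mu_{k+d}>\lambda_k$, then $N_N\le k+d-1$. Inequalities (1.1) and (1.2) then give
$$N_C\ge dk+1-(k+d-1),\qquad N_C\le d(k+d-2)-k .$$
These are the stated bounds.

(3) Apply (1.1) on $\Omega$. Then use Dirichlet domain monotonicity for $N_D$, and Corollary 3.2 for $N_C$. ∎
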